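\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bT}{\widetilde T}
\newcommand{\bO}{\widetilde O}
\newcommand{\bI}{\widetilde I}
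\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}

\title{The converse of Jacobinski's cancellation theorem for group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Eichler condition is necessary for stably free modules over the group ring of a finite group to be free, when the coefficient ring is any order in a number field other than $\Z$ and $\Z[(1+\sqrt5)/2]$. Both exceptions are genuine, and over the second ring we give a necessary and sufficient condition for cancellation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

Let $\Lambda$ be an order in a finite-dimensional semisimple $\Q$-algebra $A$. All modules in this paper are finitely generated. The rank and the class group of $\Lambda$ classify locally free modules up to the addition of free summands. To obtain a classification up to isomorphism, one has to remove these summands again.

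The order $\Lambda$ has \defi{locally free cancellation} if $P\oplus\Lambda\simeq P'\oplus\Lambda$ implies $P\simeq P'$ for locally free modules $P$, $P'$. It is \defi{Hermite}, or has \defi{stably free cancellation}, if it has the weaker property that stably free modules are free. The algebra $A$ satisfies the \defi{Eichler condition} if none of its simple factors is a totally definite quaternion algebra. Under this condition, Jacobinski's theorem \cite{Jacobinski} says that $\Lambda$ has locally free cancellation.

\subsection*{Group rings}

The principal examples are the group rings $R[G]$, where $G$ is a finite group and $R$ is the ring of integers of a number field $K$. Here all projective modules are locally free \cite{Swan60}. The ring of integers of a tame Galois extension of $K$ with group $G$ is such a module. If $R[G]$ is Hermite, its class in the class group therefore decides whether the extension has a normal integral basis.

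A \defi{binary polyhedral group} is a noncyclic finite group of Hamilton quaternions. These are the quaternion groups $Q_{4m}$ with $m\ge2$ and the binary tetrahedral, octahedral and icosahedral groups $\bT$, $\bO$, $\bI$. The algebra $K[G]$ fails the Eichler condition exactly when $K$ is totally real and $G$ has a binary polyhedral quotient.

Over $\Z$ the converse of Jacobinski's theorem is false, since for instance $\Z[Q_8]$ has cancellation. We determine the coefficient rings for which the converse is true.

\subsection*{Main results}

Put $\tau=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:main}
Let $R$ be an order in a number field $K$, different from $\Z$ and $\Z[\tau]$. For every finite group $G$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $R[G]$ has locally free cancellation.
\item $R[G]$ is Hermite.
\item $K[G]$ satisfies the Eichler condition.
\end{enumerate}
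\end{theorem}

To describe what happens over $R=\Z[\tau]$, we need one invariant. Let $\psi_0$ be the trivial character of $Q_8=\langle i,j\rangle$, and let $\psi_1$, $\psi_2$ be the quadratic characters with kernels $\langle j\rangle$, $\langle i\rangle$. Given a surjection $\rho\colon G\to Q_8$ and an invertible matrix $X$ over $R[G]$, put $a_t(X)=\det\psi_t\rho(X)\in R^\times$. We obtain a homomorphism
\begin{equation}\label{eq:sgn}
\begin{aligned}
\sgn\colon K_1(R[G])&\to\{\pm1\}^2\\
X&\mapsto\bigl(\Nm_{K|\Q}(a_t(X)/a_0(X))\bigr)_{t=1,2}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:golden}
Let $R=\Z[\tau]$, and let $G$ be a finite group. Let $H_1,\dots,H_r$ be the binary polyhedral quotients of $G$, one for each kernel. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $R[G]$ has locally free cancellation.
\item $R[G]$ is Hermite.
\item One of the following holds:
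\begin{enumerate}[\upshape(A)]
\item each $H_s$ is isomorphic to $\bT$ or $\bI$, and $[G,G]\to\prod_s[H_s,H_s]$ is surjective; or
\item $r=1$, $H_1\simeq Q_8$, and the map \eqref{eq:sgn} is surjective.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (A) includes the Eichler case $r=0$. Unlike (A), condition (B) is not purely group-theoretic. It holds for $Q_8$ and fails for $C_4\rtimes C_4$ (section \ref{sec:examples}). In particular, there are exactly three Hermite rings $R[H]$ with $R\ne\Z$ and $H$ binary polyhedral:
\[
\Z[\tau][Q_8],\qquad \Z[\tau][\bT],\qquad \Z[\tau][\bI].
\]

\begin{corollary}\label{cor:equiv}
For every order $R\ne\Z$ in a number field and every finite group $G$, the ring $R[G]$ is Hermite if and only if it has locally free cancellation.
\end{corollary}

\subsection*{Previous results}

Earlier work on group rings concentrates on $R=\Z$, a case to which we add nothing. Swan \cite[Theorem I]{Swan83} proved that the binary polyhedral groups with cancellation over $\Z$ are $Q_8$, $Q_{12}$, $Q_{16}$, $Q_{20}$, $\bT$, $\bO$ and $\bI$. Nicholson \cite{Nicholson21,Nicholson24} and Bley--Hofmann--Johnston \cite{BHJ} extended this to large classes of groups.

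Nicholson \cite{Nicholson24} asks whether the two cancellation properties can differ for $\Z[G]$. He also asks whether cancellation lifts from a quotient of $G$ that has the same definite factors. Over all other orders, Corollary \ref{cor:equiv} answers the analogue of the first question. Example \ref{ex:nolift} shows that the analogue of the second has a negative answer over $\Z[\tau]$.

Over a general base field, the known classifications concern a single definite quaternion algebra. Following Vign\'eras \cite{Vigneras76}, Hallouin--Maire \cite{HM} and Smertnig \cite{Smertnig}, Smertnig--Voight \cite{SV} found all Hermite orders with maximal center in such algebras. As Bley--Johnston \cite[\S4]{BJ} note, results of this kind decide cancellation for maximal orders in $K[G]$. For the group ring they give only a necessary condition. The algorithms of \cite{BHJ} decide the Hermite property for any one given order. We know of no earlier determination of the Hermite group rings over the integers of any totally real field $K\neq\Q$.

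\subsection*{Discussion}

The Hermite property passes to quotients, so Theorem \ref{thm:main} is a statement about binary polyhedral groups. We use three obstructions.
\begin{enumerate}
\item The first comes from the congruences between different simple factors. This is the method of fiber products, as used by Swan \cite{Swan83}. It is effective here because the relevant orders acquire almost no noncentral units under a totally real base change, whereas their residue rings grow. The rigidity of definite lattices under such a base change was studied by Kitaoka \cite{Kitaoka}.
\item The second is a mass criterion of the type given by Vign\'eras \cite{Vigneras76} and Smertnig--Voight \cite{SV}. We need it for products of quaternion algebras and for orders whose center is not maximal.
\item The first two obstructions leave $Q_8$ and $\bT$ over $\Q(\sqrt2)$ undecided. We exclude these by a congruence between determinants that involves every simple factor.
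\end{enumerate}
The positive results rest on lifting idempotents and commutators. For related lifting theorems over $\Z$, see \cite[\S13]{Swan83} and \cite{Nicholson21,Nicholson24}. Apart from the published tables of totally real fields of small discriminant, the proofs use no machine computation.

\subsection*{Organization}

Section \ref{sec:prelim} translates both cancellation properties into statements about ideles. Sections \ref{sec:units}, \ref{sec:masses} and \ref{sec:sqrt2} treat the three obstructions in turn. Section \ref{sec:sqrt5} deals with $\Q(\sqrt5)$ and completes the proofs of both theorems. Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

For background on orders see \cite{CR}, and for quaternion algebras see \cite{Vigneras80,Voight21}.

\subsection*{Notation}

Tensor products are over $\Z$. For an order $\Lambda$ in a semisimple $\Q$-algebra $A$, put $\Lambda_p=\Z_p\otimes\Lambda$, $\wh\Lambda=\prod_p\Lambda_p$ and $\wh A=\Q\otimes\wh\Lambda$. The reduced norm $\nrd$ is taken factor by factor, with values in the center. A superscript $1$ denotes the group of elements of reduced norm $1$. We regard $\Lambda_p^\times$ as a subgroup of $\wh\Lambda^\times$. A homomorphism from $\Lambda$ to a finite ring extends to $\wh\Lambda$. For a number field $K$ we write $d_K$ for the discriminant and $\delta_K=|d_K|^{1/[K:\Q]}$.

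\subsection*{Ideles and cancellation}

Every locally free right module of rank one is isomorphic to $P_x=A\cap x\wh\Lambda$ for some $x\in\wh A^\times$. We have $P_x\simeq P_y$ if and only if $y\in A^\times x\wh\Lambda^\times$.

\begin{theorem}[{Fr\"ohlich \cite[I, II]{Froehlich}}]
Every nonzero locally free $\Lambda$-module is isomorphic to some $\Lambda^m\oplus P_x$. The modules $P_x$ and $P_y$ are stably isomorphic if and only if $y\in A^\times\wh A^1x\wh\Lambda^\times$.
\end{theorem}

Hence $\Lambda$ has locally free cancellation if and only if
\begin{equation}\label{eq:canc}
\wh A^1x\subseteq A^\times x\wh\Lambda^\times
\end{equation}
for all $x\in\wh A^\times$, and $\Lambda$ is Hermite if and only if this holds for $x=1$. Since $\wh A^1$ is normal in $\wh A^\times$, condition \eqref{eq:canc} depends only on the double coset $A^\times x\wh\Lambda^\times$.

The next lemma is our source of necessary conditions. Part (a) is due to Fr\"ohlich and Swan; see \cite[\S3]{BHJ}.

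\begin{lemma}\label{lem:down}
Suppose that $\Lambda$ is Hermite. Let $\phi\colon A\to A'$ be a surjection of algebras, and let $\Lambda'\supseteq\phi(\Lambda)$ be an order in $A'$.
\begin{enumerate}[\upshape(a)]
\item $\Lambda'$ is Hermite.
\item We have $(\wh{\Lambda'})^1\subseteq(\Lambda')^\times\phi(\wh\Lambda^\times)$.
\item Suppose that $\Lambda'=\Lambda_1\times\Lambda_2$, and that $\phi(\Lambda)$ lies in the fiber product of two homomorphisms $f_t\colon\Lambda_t\to S$ to a finite ring. Then $f_1(\wh\Lambda_1^1)\subseteq f_1(\Lambda_1^\times)f_2(\Lambda_2^\times)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $A'$ is a direct factor of $A$. So each $z\in(\wh{A'})^1$ lifts to $\wh A^1$, and $z=a\phi(u)$ with $a\in(A')^\times$ and $u\in\wh\Lambda^\times$. This proves (a). If $z$ is a unit of $\wh{\Lambda'}$, then so is $a$, which proves (b). For (c), apply (b) to write $(z,1)=(a_1,a_2)(u_1,u_2)$ with $f_1(u_1)=f_2(u_2)$. Then $f_1(z)=f_1(a_1)f_2(a_2)^{-1}$.
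\end{proof}

For sufficient conditions we use the strong approximation theorem: if $A$ satisfies the Eichler condition, then $\wh A^1=A^1U$ for every open subgroup $U\le\wh A^1$ \cite[\S51]{CR}.

\begin{lemma}\label{lem:up}
Let $A=A_0\times A_1$, where $A_0$ satisfies the Eichler condition, and denote components in $A_1$ by a subscript $1$. Let $\Lambda_1$ be the projection of $\Lambda$ to $A_1$, and let $V$ be the projection of $\wh\Lambda^1$.
\begin{enumerate}[\upshape(a)]
\item If $x\in\wh A^\times$ and $z\in\wh A^1$ satisfy $z_1\in A_1^1x_1Vx_1^{-1}$, then $zx\in A^1x\wh\Lambda^1$.
\item The map $\wh\Lambda^\times\to\wh\Lambda_1^\times$ is surjective. The group $V$ is the product of its $p$-components. It contains the commutator subgroup of $\Lambda_{1,p}^\times$, and it contains $1+e\lambda(1-e)$ for all $e,\lambda\in\Lambda_{1,p}$ with $e^2=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
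For (a), write $z_1=a_1x_1v_1x_1^{-1}$ with $a_1\in A_1^1$ and $v\in\wh\Lambda^1$. Then $a_1^{-1}zxv^{-1}x^{-1}$ lies in $\wh A_0^1$. By strong approximation it equals $a_0xwx^{-1}$ with $a_0\in A_0^1$ and $w\in\wh\Lambda^1$. Thus $zx=a_1a_0xwv$.

For (b), units and idempotents lift along surjections of module-finite $\Z_p$-algebras, and commutators and unipotent elements have reduced norm $1$.
\end{proof}

\subsection*{Definite factors}

A binary polyhedral group $H$ has exactly one Galois orbit of faithful quaternionic characters of degree $2$. The corresponding factor $B_H$ of $\Q[H]$ is the $\Q$-span of $H$ in the Hamilton quaternions. It follows that the definite quaternion factors of $\Q[G]$ are $B_{H_1},\dots,B_{H_r}$, with $H_1,\dots,H_r$ as in Theorem \ref{thm:golden}. If $K$ is totally real, then
\begin{equation}\label{eq:decomp}
K[G]=A_0\times A_1,\qquad A_1=\prod_{s=1}^rK\otimes B_{H_s},
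\end{equation}
where $A_0$ satisfies the Eichler condition and every simple factor of $A_1$ is a definite quaternion algebra.

\section{Units}\label{sec:units}

From now on $K$ is a totally real field of degree $n\ge2$, and $R$ is its ring of integers. In this section we compute some unit groups and exclude most quaternion groups.

\subsection*{The orders of Lipschitz and Hurwitz}

Let $B=(-1,-1\,|\,K)$, with standard basis $1,i,j,k$. Let $\cH$ be the Hurwitz order, which is the $\Z$-span of $\bT$. Put
\[
L=R+Ri+Rj+Rk\ \subseteq\ O=R\otimes\cH .
\]
The elements $\omega=(-1+i+j+k)/2$ and $\Pi=i-j$ satisfy $\omega^3=1$, $\Pi^2=-2$ and $\Pi\omega=\bar\omega\Pi$. We have $\cH_2=\Z_2[\omega]\oplus\Z_2[\omega]\Pi$, and this ring has the representation
\begin{equation}\label{eq:matrix}
a+b\Pi\mapsto\begin{pmatrix}a&b\\-2\bar b&\bar a\end{pmatrix}.
\end{equation}
The ideal $\Pi\cH$ is two-sided, with quotient $\F_4$. Putting $S=R/2R$, we get a surjection
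\[
f\colon O\to O/\Pi O=S[\omega]=R\otimes\F_4,\qquad\text{with } L=f^{-1}(S).
\]
Let $\eta\colon\bT\to\langle\omega\rangle$ be the character with $\eta(\omega)=\omega$, so that $f(g)\equiv\eta(g)\pmod2$.

\begin{lemma}\label{lem:units}
We have $L^\times=Q_8R^\times$ and $O^\times=\bT R^\times$. Consequently $R[i]^\times=\langle i\rangle R^\times$ and $R[\omega]^\times=\langle\omega\rangle R^\times$.
\end{lemma}

\begin{proof}
A sum of two or more totally positive integers has norm greater than $1$. So a unit of $L$ has only one nonzero coordinate.

A unit of $O$ has the form $x=(a_0+a_1i+a_2j+a_3k)/2$, with the $a_t\in R$ all congruent modulo $2$. If some $a_t=0$, then $x\in L^\times$. Otherwise the four elements $a_t^2/\nrd(x)$ are totally positive integers with sum $4$. By the inequality of arithmetic and geometric means, a totally positive integer other than $1$ has trace greater than $n$. So all four equal $1$, and $x\in a_0\bT$ with $a_0\in R^\times$.
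\end{proof}

\subsection*{Quaternion groups}

For a root of unity $\zeta$ of order at least $3$, let
\[
\Lambda(\zeta)=E\oplus Ej,\qquad E=R\otimes\Z[\zeta],\qquad j^2=-1,\quad j\zeta=\zeta^{-1}j.
\]
We call an element \defi{monomial} if it lies in $E$ or in $Ej$.

\begin{lemma}\label{lem:monomial}
Every unit of $\Lambda(\zeta)$ is monomial.
\end{lemma}

\begin{proof}
We first show that $E$ is connected, meaning that it has no nontrivial idempotents. The ring $\Z[\zeta]$ is a tensor product of rings $\Z[\zeta_{p^m}]$. So it is enough to show that $C\otimes\Z[\zeta_{p^m}]$ is connected whenever $C$ is a connected commutative order. Suppose this ring is a product of two nonzero rings. Each is a projective $C$-module of constant positive rank. The decomposition therefore stays nontrivial over a residue field of $C$ of characteristic $p$. But there the ring becomes local, since the cyclotomic polynomial becomes a power of $X-1$. This is a contradiction.

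Now let $a+bj$ be a unit, so that $a\bar a+b\bar b\in E^\times$. The algebra $\Q\otimes E$ is a product of CM fields. In each of them, exactly one of $a$ and $b$ vanishes, by the first sentence of the previous proof. Hence $a\bar a/(a\bar a+b\bar b)$ is an idempotent of $E$, and so it is $0$ or $1$.
\end{proof}

\begin{proposition}\label{prop:odd}
For an odd prime $p$, neither $R[Q_{4p}]$ nor $R[Q_{8p}]$ is Hermite.
\end{proposition}

\begin{proof}
Write $Q_{4m}=\langle x,y\mid x^m=y^2,\ yxy^{-1}=x^{-1}\rangle$. For $m=p$ put $\xi=-1$ and $\Lambda_2=R[j]$. For $m=2p$ put $\xi=i$ and $\Lambda_2=L$. In both cases $\Lambda_2=R[\xi]\oplus R[\xi]j$ is a subring of $\Lambda_1=\Lambda(\xi\zeta_p)$. Let $f_2\colon\Lambda_2\to\Lambda_2/p\Lambda_2$ be reduction, and extend it to a map $f_1$ on $\Lambda_1$ by $\zeta_p\mapsto1$.

The map $x\mapsto(\xi\zeta_p,\xi)$, $y\mapsto(j,j)$ satisfies the hypotheses of Lemma \ref{lem:down}(c). By Lemmas \ref{lem:units} and \ref{lem:monomial}, every element of $f_1(\Lambda_1^\times)f_2(\Lambda_2^\times)$ is monomial. So it suffices to find $a,b\in R_p[\xi]$, both nonzero modulo $p$, with $a\bar a+b\bar b=1$.

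Let $m=2p$. The Lipschitz order over $\Z_p$ is $\M_2(\Z_p)$, so its norm one group maps onto a group of order $p(p^2-1)$ modulo $p$. At most $2(p+1)$ of these elements are monomial. Hence $a$ and $b$ exist already in $\Z_p[i]$.

Let $m=p$. If $R_p$ is not local, take complementary nontrivial idempotents for $a$ and $b$. Otherwise take
\[
a=\frac{1-t^2}{1+t^2},\qquad b=\frac{2t}{1+t^2},
\]
where $t\in R_p\setminus pR_p$ is such that $1-t^4$ is a unit. If $p$ is ramified, a uniformizer will do. If $p$ is inert, the residue field has $p^n\ge9$ elements, so a suitable unit $t$ exists.
\end{proof}

\begin{remark}
For $K=\Q$ the same proof works except for $Q_{12}$ and $Q_{20}$, in agreement with Swan's list.
\end{remark}

\section{Masses and bounds}\label{sec:masses}

In this section we reduce the remaining groups to the fields $\Q(\sqrt2)$ and $\Q(\sqrt5)$.

\subsection*{The mass criterion}

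Let $A$ be a product of definite quaternion algebras, and let $\Lambda\subseteq A$ be an order. The group $A^1$ is discrete and cocompact in $\wh A^1$. The \defi{mass} of $\Lambda$ is
\[
\mu(\Lambda)=\sum_{x\in A^1\backslash\wh A^1/\wh\Lambda^1}\frac1{\#(A^1\cap x\wh\Lambda^1x^{-1})}=\frac{\vol(A^1\backslash\wh A^1)}{\vol(\wh\Lambda^1)}.
\]
For $\Lambda\subseteq\Gamma$ we therefore have $\mu(\Lambda)=[\wh\Gamma^1:\wh\Lambda^1]\mu(\Gamma)$. Suppose that $\Gamma$ is a maximal order in a definite quaternion algebra over $F$ that is split at all finite primes, and let $e=[F:\Q]$. Then Eichler's mass formula \cite[Chapitre V]{Vigneras80} reads
\begin{equation}\label{eq:eichler}
\mu(\Gamma)=2^{-e}|\zeta_F(-1)|=\frac{\zeta_F(2)\,d_F^{3/2}}{(2\pi)^{2e}}.
\end{equation}

Put $U(\Lambda)=\nrd(A^\times)\cap\nrd(\wh\Lambda^\times)$. For a single quaternion algebra, the next statement is a form of Vign\'eras's criterion \cite[Th\'eor\`eme 3]{Vigneras76}; see also \cite[Appendix A]{SV}.

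\begin{proposition}\label{prop:mass}
The order $\Lambda$ is Hermite if and only if
\[
\mu(\Lambda)\cdot\#\Lambda^1=[U(\Lambda):\nrd(\Lambda^\times)].
\]
\end{proposition}

\begin{proof}
The elements of $\wh A^1\cap A^\times\wh\Lambda^\times$ are the products $x=au^{-1}$ with $a\in A^\times$, $u\in\wh\Lambda^\times$ and $\nrd a=\nrd u$. Call this common norm $t\in U(\Lambda)$. The double coset $A^1x\wh\Lambda^1$ depends only on $t$. Replacing $(a,u)$ by $(a\gamma,u\gamma)$ with $\gamma\in\Lambda^\times$ shows that it depends only on $t$ modulo $\nrd(\Lambda^\times)$.

Conversely, suppose that $a'u'^{-1}=bau^{-1}v$ with $b\in A^1$ and $v\in\wh\Lambda^1$. Then $(ba)^{-1}a'=u^{-1}vu'$ is a unit of $\Lambda$ of reduced norm $t'/t$.

So exactly $[U(\Lambda):\nrd(\Lambda^\times)]$ double cosets lie in $A^\times\wh\Lambda^\times$. Each contributes $1/\#\Lambda^1$ to the mass, because $A^1\cap x\wh\Lambda^1x^{-1}=a\Lambda^1a^{-1}$. The order is Hermite precisely when there are no other double cosets.
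\end{proof}

We will use the following facts from the enumeration of totally real fields \cite{Voight08}. The smallest discriminants in degrees $2,\dots,6$ are
\begin{equation}\label{eq:discs}
5,\ 8,\ 12,\ 13;\qquad 49,\ 81;\qquad 725,\ 1125,\ 1600;\qquad 14641;\qquad 300125.
\end{equation}
Each of these belongs to a unique field. In degree at least $7$, the root discriminant exceeds $11$.

\subsection*{Orders split at all finite primes}

Let $F$ be totally real of degree $e$, with ring of integers $R_F$. Let $M$ be a maximal order in a definite quaternion algebra over $F$ that is split at all finite primes. The order $\Lambda=R\otimes M$ has center $C=R\otimes R_F$, of discriminant $d_K^ed_F^n$. Note that $C$ need not be maximal, nor a domain.

\begin{lemma}\label{lem:bound}
Suppose that $\Lambda$ is Hermite, and that the units of $C$ have at least $2^s$ different sign vectors at the $en$ real places. Then $\mu(\Lambda)\cdot\#\Lambda^1$ is a power of $2$, and
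\[
2^s\cdot\#M^1\cdot(d_K^ed_F^n)^{3/2}\le(8\pi^2)^{en}.
\]
\end{lemma}

\begin{proof}
Let $C'$ be the maximal order of $K\otimes F$. We have $\wh\Lambda\simeq\M_2(\wh C)$, and this lies in the maximal order $\M_2(\wh{C'})$. Put $\zeta_C(2)=\prod_{\mathfrak m}(1-\#(C/\mathfrak m)^{-2})^{-1}$, the product being over the maximal ideals of $C$. For a finite commutative ring $D$ we have
\[
\#\SL_2(D)=(\#D)^3\prod_{\mathfrak m}\bigl(1-\#(D/\mathfrak m)^{-2}\bigr).
\]
Applying this to $C$ and $C'$ modulo the conductor gives
\[
[\SL_2(\wh{C'}):\SL_2(\wh C)]=[C':C]^3\,\zeta_C(2)/\zeta_{C'}(2).
\]
Now \eqref{eq:eichler}, applied to each simple factor, yields
\[
\mu(\Lambda)=\frac{\zeta_C(2)(\disc C)^{3/2}}{(2\pi)^{2en}}\ge\frac{(d_K^ed_F^n)^{3/2}}{(4\pi^2)^{en}}.
\]
On the other hand $C^{\times2}\le\nrd(\Lambda^\times)\le U(\Lambda)$, and $U(\Lambda)$ consists of totally positive units of $C$. By Dirichlet's theorem $[C^\times:C^{\times2}]$ divides $2^{en}$. So the index in Proposition \ref{prop:mass} divides $2^{en-s}$. Since $M^1\le\Lambda^1$, the lemma follows.
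\end{proof}

\begin{proposition}\label{prop:split}
The rings $R[\bO]$ and $R[Q_{2^m}]$, for $m\ge4$, are not Hermite. If $R[\bI]$ is Hermite, then $K=\Q(\sqrt5)$.
\end{proposition}

\begin{proof}
For each of these groups $H$ we have $B_H=(-1,-1\,|\,F)$, where
\[
F=\Q(\sqrt5)\text{ for }\bI,\qquad F=\Q(\sqrt2)\text{ for }\bO,\qquad F=\Q(\zeta_{2^{m-1}})^+\text{ for }Q_{2^m}.
\]
In each case $2$ has even local degree in $F$, so $B_H$ is split at all finite primes. Choose a maximal order $M\supseteq H$. For $Q_{16}\le\bO$, choose it to contain $\bO$. If $R[H]$ is Hermite, then so is $\Lambda=R\otimes M$, and Lemma \ref{lem:bound} applies.

Suppose first that $H=Q_{2^m}$ with $m\ge5$. Then $\delta_F\ge2048^{1/4}>6.72$, and the lemma gives
\[
\delta_K\delta_F<18.41\cdot32^{-2/(3en)}.
\]
Hence $\delta_K<2.74$, which forces $K=\Q(\sqrt5)$. Then $\delta_F<8.24$, which forces $e=4$. But now the left side exceeds $15$ and the right side is less than $14$.

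In the other cases $e=2$, and $R_F$ has a unit of norm $-1$, so we may take $s=2$. We get
\[
d_K^3\le 558^n/480\quad\text{if }F=\Q(\sqrt5),\qquad d_K^3\le276^n/192\quad\text{if }F=\Q(\sqrt2).
\]
Thus $\delta_K<9$ and $n\le6$, and $d_K$ is at most the entry in the following table.
\[
\begin{array}{c|ccccc}
n&2&3&4&5&6\\\hline
F=\Q(\sqrt5)&8&71&586&4900&40000\\
F=\Q(\sqrt2)&7&47&311&2100&13300
\end{array}
\]
By \eqref{eq:discs}, the pair $(d_F,d_K)$ is $(5,5)$, $(5,8)$, $(8,5)$ or $(5,49)$.

The field $\Q(\zeta_7)^+$ of discriminant $49$ has units of all signs. The sign vectors coming from $K$ and from $F$ have only the constant vectors in common. So for $(5,49)$ we may take $s=3+2-1=4$. This gives $49^3\le558^3/1920$, which is false.

For $(5,8)$ and $(8,5)$, the ring $C$ is the maximal order of $\Q(\sqrt2,\sqrt5)$. The zeta functions of the three quadratic subfields take the values $1/30$, $1/12$ and $7/6$ at $-1$. Dividing their product by $\zeta(-1)^2$ gives $7/15$. Hence $\mu(\Lambda)=7/240$, and no integer multiple of this number is a power of $2$.
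\end{proof}

\subsection*{The groups $Q_8$ and $\bT$}

Both groups are controlled by the order $L$.

\begin{lemma}\label{lem:toL}
If $R[Q_8]$ or $R[\bT]$ is Hermite, then $L$ is Hermite.
\end{lemma}

\begin{proof}
For $Q_8$ this is Lemma \ref{lem:down}(a). For $\bT$, the same lemma shows that the fiber product of $O$ and $R[\omega]$ over $S[\omega]$ is Hermite; here $\bT$ maps to $R[\omega]$ by $\eta$. Given $z\in\wh B^1$, write $(z,1)=(a_1,a_2)(u_1,u_2)$ as in \eqref{eq:canc}. Then $u_2=a_2^{-1}$ lies in $R[\omega]^\times=\langle\omega\rangle R^\times$. So $f(u_1)\in\omega^mS^\times$ for some $m$, and
\[
z=(a_1\omega^m)(\omega^{-m}u_1)\in B^\times\wh L^\times.\qedhere
\]
\end{proof}

The order $L$ falls within the scope of the classification in \cite{SV}. We give a direct argument.

\begin{proposition}\label{prop:L}
If $L$ is Hermite, then $K=\Q(\sqrt2)$ or $K=\Q(\sqrt5)$.
\end{proposition}

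\begin{proof}
We first determine how $2$ decomposes. By Lemmas \ref{lem:down}(b) and \ref{lem:units}, we have $f(\wh O^1)\subseteq\langle\omega\rangle S^\times$. For $x\in R_2[\omega]^\times$, the element $x^2/\nrd(x)$ lies in $O_2^1$. So every square in $Y=S[\omega]^\times/S^\times$ is a power of $\omega$.

The group $Y$ maps onto $\prod_{\mathfrak p\mid2}(R/\mathfrak p\otimes\F_4)^\times/(R/\mathfrak p)^\times$. If $\Nm\mathfrak p=q$, the factor at $\mathfrak p$ has order $q+1$ or $q-1$, according as $q$ is an odd or an even power of $2$. These orders are odd and at least $3$. Hence $2R=\mathfrak p^e$ for a single prime $\mathfrak p$, and $q\in\{2,4\}$. Let $\varpi$ be a uniformizer at $\mathfrak p$. If $e\ge3$, then $(1+\varpi\omega)^2=1+\varpi^2\omega^2$ is a nontrivial square of $2$-power order in $Y$. So $e\le2$, and
\[
(n,q,e)\in\{(2,4,1),\ (2,2,2),\ (4,4,2)\}.
\]

In all three cases $B$ is split at all finite primes, and $O$ is maximal away from $2$. Let $\nu$ be the index of $O_2^1$ in the norm one group of a maximal order containing it. If $q=4$, then \eqref{eq:matrix} identifies $O_2$ with the standard Eichler order of level $2R_2$, so $\nu=5\cdot4^{e-1}$. If $q=2$, then $R_2[\omega]\oplus R_2[\omega]\Pi/\varpi\simeq\M_2(R_2)$, and $O_2$ is the preimage of $\F_4\subseteq\M_2(\F_2)$. So $\nu=2$.

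We have $[\wh O^1:\wh L^1]\ge3$, since $\omega\notin\wh L$, and we have $\#L^1=8$. Proposition \ref{prop:mass} now gives
\begin{equation}\label{eq:Lbound}
\frac{24\,\nu\,\zeta_K(2)\,d_K^{3/2}}{(2\pi)^{2n}}\le[U(L):R^{\times2}]\le2^{n-1}.
\end{equation}
In the case $(2,4,1)$, the discriminant is odd and less than $9$, so $d_K=5$. In the case $(4,4,2)$, it is even and less than $1180$, contrary to \eqref{eq:discs}. In the case $(2,2,2)$ we have $\zeta_K(2)>4/3$, so $d_K$ is even and less than $14$.

It remains to exclude $d_K=12$. Here the left side of \eqref{eq:Lbound} exceeds $1.7$. The totally positive units are the powers of $2+\sqrt3$, and $2+\sqrt3$ is not a square modulo $2$. Every reduced norm from $L_2$ is a sum of squares, hence a square modulo $2$. So $U(L)=R^{\times2}$, a contradiction.
\end{proof}

\section{The field $\Q(\sqrt2)$}\label{sec:sqrt2}

In the next lemma and proposition, $R=\Z[\sqrt2]$ and $\eps=1+\sqrt2$. The group $S^\times$ has order $2$ and is generated by $\eps$. We also have
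\[
\eps^2=1+2\eps,\qquad\eps^4=1+4\sqrt2\,\eps^2 .
\]
Let $\chi$ denote the quaternionic representation of $Q_8$ or $\bT$, and let $\psi_3=\psi_1\psi_2$. We write $\kappa$ for the central involution of $Q_8$, regarded as an element of the group ring.

\begin{lemma}\label{lem:cong}
Let $u\in R_2[Q_8]^\times$. Suppose that $a_t=\psi_t(u)$ lies in $R^\times$ for $t=0,\dots,3$, and that $\nrd\chi(u)=c^2$ with $c\in R^\times$. Then $a_0\equiv c\pmod2$.
\end{lemma}

\begin{proof}
Write $u=\sum_g(r_g+s_g\kappa)g$, where $g$ runs through $1,i,j,k$. By the orthogonality relations,
\[
c^2=\sum_g(r_g-s_g)^2\equiv\sum_g(r_g+s_g)^2=\frac14\sum_ta_t^2\pmod4 .
\]
The $a_t$ are congruent modulo $2$, so $a_t=\pm a_0\eps^{2m_t}$ for integers $m_t$. Since $\eps^{4m}\equiv1+4\sqrt2\,\eps^2m\pmod{32}$, we obtain
\[
c^2\equiv a_0^2\Bigl(1+\sqrt2\,\eps^2\sum_tm_t\Bigr)\pmod4 .
\]
Both $c^2$ and $a_0^2$ are $1$ modulo $2$, so $\sum_tm_t$ is even. Hence $(c/a_0)^2\equiv1\pmod{2\sqrt2}$. As $\eps^2$ has order $2$ modulo $2\sqrt2$, the unit $c/a_0$ is an even power of $\eps$ up to sign.
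\end{proof}

\begin{proposition}\label{prop:sqrt2}
Neither $R[Q_8]$ nor $R[\bT]$ is Hermite.
\end{proposition}

\begin{proof}
Since $3+(2+\sqrt2)^2=(1+2\sqrt2)^2$, the element
\[
z=\frac{1+i+j+(2+\sqrt2)k}{1+2\sqrt2}
\]
lies in $L_2^1$, and $f(z)=\eps$. Let $H$ be $Q_8$ or $\bT$. Regard $z$ as an idele of $K[H]$, with component $1$ in all other factors and at all odd primes. Suppose that $R[H]$ is Hermite. Then $z=a\tilde u$ with $a\in K[H]^\times$ and $\tilde u\in\wh R[H]^\times$. Let $u$ be the component of $\tilde u$ at $2$.

Every representation $\theta$ of $H$ is defined over $K(\omega)$, whose ring of integers is $R[\omega]$. The number $D(\theta)=\det\theta(u)=\det\theta(a)^{-1}$ lies in $K(\omega)$ and is a unit at every prime. By Lemma \ref{lem:units}, it is a root of unity times $\eps^{v(\theta)}$ for some integer $v(\theta)$. Moreover $D(\bar\theta)=\overline{D(\theta)}$. Likewise $\chi(a)\in O^\times$, so that $\chi(u)=\eps^mgz$ with $m\in\Z$ and $g\in\bT$. In particular $D(\chi)=\eps^{2m}$.

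If $H=Q_8$, then $g\in Q_8$, and $\psi_0(u)\equiv f(\chi(u))=\eps^{m+1}\pmod2$. This contradicts Lemma \ref{lem:cong}.

Now let $H=\bT$. The congruence $\eta(u)\equiv f(\chi(u))\pmod2$ gives
\begin{equation}\label{eq:v1}
v(\eta)\equiv m+1\pmod2 .
\end{equation}
By \eqref{eq:matrix}, the representation $\chi$ is triangular modulo $2$, with diagonal characters $\eta$ and $\bar\eta$. So $\chi\eta$ is triangular modulo $2$, with diagonal characters $\bar\eta$ and $1$. Therefore
\begin{equation}\label{eq:v2}
v(\chi\eta)\equiv v(\eta)+v(1)\pmod2 .
\end{equation}

Left multiplication by $u$ on $R_2[\bT]$ is given by a matrix in $\GL_3(R_2[Q_8])$. The ring $R_2[Q_8]$ is local, so elementary operations reduce this matrix to $\operatorname{diag}(u',1,1)$. Then $\det\theta(u')=D(\Ind\theta)$ for each representation $\theta$ of $Q_8$. We have
\[
\Ind\psi_0=1+\eta+\bar\eta,\qquad\Ind\chi=\chi+\chi\eta+\chi\bar\eta,
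\]
and the other $\Ind\psi_t$ are rational. So Lemma \ref{lem:cong} applies to $u'$, with $a_0=\pm\eps^{v(1)+2v(\eta)}$ and $c=\eps^{m+v(\chi\eta)}$. It gives $v(1)\equiv m+v(\chi\eta)\pmod2$. Together with \eqref{eq:v2}, this says that $v(\eta)\equiv m\pmod 2$, contrary to \eqref{eq:v1}.
\end{proof}

We return to an arbitrary totally real field $K\ne\Q$ and collect what has been proved.

\begin{corollary}\label{cor:reduction}
If $R[G]$ is Hermite and $H$ is a binary polyhedral quotient of $G$, then $K=\Q(\sqrt5)$ and $H$ is $Q_8$, $\bT$ or $\bI$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:down}(a), the group ring of every quotient of $H$ is Hermite. The group $Q_{4m}$ maps onto $Q_{4m'}$ whenever $m/m'$ is an odd integer. So for $m\ge3$ it has a quotient $Q_{4p}$ or $Q_{8p}$ with $p$ an odd prime, or a quaternion quotient whose order is a power of $2$ and at least $16$. Propositions \ref{prop:odd} and \ref{prop:split} exclude these groups and $\bO$, and they settle $\bI$. For $Q_8$ and $\bT$, apply Lemma \ref{lem:toL} and Propositions \ref{prop:L} and \ref{prop:sqrt2}.
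\end{proof}

\section{The field $\Q(\sqrt5)$}\label{sec:sqrt5}

Now let $K=\Q(\sqrt5)$ and $R=\Z[\tau]$. We have $R^\times=\pm\langle\tau\rangle$ and $\Nm\tau=-1$. So totally positive units are squares, and the narrow class number is $1$. The ring $W=R_2$ is unramified over $\Z_2$, with residue field $\F_4$.

\subsection*{Three orders}

The images of $R[Q_8]$ and $R[\bT]$ in $B$ are $L$ and $O$. By \eqref{eq:matrix} we may identify
\[
O_2=\left\{\begin{pmatrix}a&b\\2c&d\end{pmatrix}:a,b,c,d\in W\right\}.
\]
Then $\Pi O_2$ is defined by $a\equiv d\equiv0\pmod2$, and $L_2$ by $a\equiv d\pmod2$. We write $e_{12}(b)$ and $e_{21}(c)$ for the elementary matrices.

The $\Z$-span of $\bI$ is the icosian order $\cM$. It is a maximal order of $B$ with $\cM^1=\bI$, and reduction modulo $\sqrt5$ is an isomorphism $\bI\to\SL_2(\F_5)$. The ring $R\otimes R$ is isomorphic to the ring of pairs in $R\times R$ that are congruent modulo $\sqrt5$. So the image of $R[\bI]$ in $K\otimes B\simeq B\times B$ is
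\[
I=R\otimes\cM\simeq\{(a,b)\in\cM\times\cM:a\equiv b\ (\mathrm{mod}\ \sqrt5)\}.
\]

\begin{lemma}\label{lem:three}
The following hold.
\begin{enumerate}[\upshape(a)]
\item For $\Lambda=L$ and $\Lambda=\cM$, we have $\wh B^1=B^1\wh\Lambda^1$ and $\wh B^\times=B^\times\wh\Lambda^\times$.
\item Every unit of $I$ is the product of a central unit and an element $(h,h)$ with $h\in\bI$.
\item The group $L_2^1$ is generated by $e_{12}(W)$ and $e_{21}(2W)$. It maps onto the group $(1+\Pi O_2)/(1+2O_2)$, and the kernel lies in the commutator subgroup of $L_2^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $L_2^1$ consists of the matrices in $\SL_2(W)$ that are upper unitriangular modulo $2$, so it has index $15$. By \eqref{eq:eichler} we get $\mu(\cM)=1/120$ and $\mu(L)=1/8$. In both cases the trivial double coset accounts for the whole mass. This proves the first equality in (a). The second follows, because $\nrd(\wh\Lambda^\times)=\wh R^\times$ and the narrow class number is $1$.

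For (b), we have $\cM^\times=\bI R^\times$. If $(rh,r'h')\in I^\times$, then $h^{-1}h'$ is scalar in $\SL_2(\F_5)$, so $h'=\pm h$.

For (c), an element of $L_2^1$ with upper left entry $a$ has the form
\[
e_{21}(2c)\operatorname{diag}(a,a^{-1})\,e_{12}(b),\qquad a\in1+2W,\quad b,c\in W.
\]
Its class modulo $1+2O_2$ is given by $(b,c)$ modulo $2$, which proves surjectivity. The matrix $e_{12}(1)e_{21}(a-1)$ has upper left entry $a$, so the diagonal factor is a product of the stated generators.

Commutators with $\operatorname{diag}(-1,1)\in L_2^\times$ give $e_{12}(2W)$ and $e_{21}(4W)$. For $c\in2W$, the commutator
\[
e_{12}(1)e_{21}(c)e_{12}(-1)e_{21}(-c)=\begin{pmatrix}1+c+c^2&-c\\c^2&1-c\end{pmatrix}
\]
lies in the kernel. By Hensel's lemma, its upper left entry takes every value in $1+2W$. The factorization now shows that the commutator subgroup contains all the diagonal factors, and hence the kernel.
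\end{proof}

\subsection*{Tetrahedral and icosahedral quotients}

Write $G'=[G,G]$, and let $\rho_s\colon G\to H_s$ be the quotient maps.

\begin{proposition}\label{prop:Asuff}
If $G$ satisfies \textup{(A)}, then $R[G]$ has locally free cancellation.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:up} to $\Lambda=R[G]$ and the decomposition \eqref{eq:decomp}. Let $\Gamma_s\in\{O,I\}$ be the image of $\Lambda$ in $K\otimes B_{H_s}$. Let $J_s$ be the two-sided ideal of $\Gamma_s$ generated by the elements $h-1$ with $h\in[H_s,H_s]$. If $H_s=\bT$, then $J_s=\Pi O$. If $H_s=\bI$, then $J_s=I$, since $h-1$ is a unit when $h$ has order $6$.

By (A), for each such $h$ there is $g\in G$ with $\rho_s(g)=h$ and $\rho_t(g)=1$ for $t\ne s$. Considering $g-1$, we see that $\Lambda_1$ contains $\prod_sJ_s$.

Idempotents of $\Gamma_{s,p}$ lift to $\Lambda_{1,p}$. So by Lemma \ref{lem:up}(b), the group $V$ contains all elementary matrices that are congruent to $1$ modulo $J_{s,p}$, placed in the $s$th factor alone. For $H_s=\bT$ and $p=2$, these generate $L_2^1$ by Lemma \ref{lem:three}(c). In every other case $J_{s,p}=\Gamma_{s,p}\simeq\M_2(C)$ with $C$ commutative and semilocal, and they generate $\SL_2(C)$. Hence $V\supseteq\prod_sV_s$, where $V_s$ is $\wh L^1$ or $\wh I^1$.

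By Lemma \ref{lem:up}(a), it remains to check that
\[
B^1\,y\wh L^1y^{-1}=\wh B^1\qquad\text{and}\qquad(B^1)^2\,y\wh I^1y^{-1}=(\wh B^1)^2
\]
for all $y$ in $\wh B^\times$ and in $(\wh B^\times)^2$, respectively. The first equality follows from Lemma \ref{lem:three}(a). For the second, that lemma lets us assume that $y=(y_1,y_2)\in(\wh\cM^\times)^2$, and lets us consider only elements $(z_1,z_2)\in(\wh\cM^1)^2$. Choose $h\in\bI$ with
\[
y_1^{-1}h^{-1}z_1y_1\equiv y_2^{-1}z_2y_2\pmod{\sqrt5}.
\]
Then $(z_1,z_2)\in(h,1)\,y\wh I^1y^{-1}$.
\end{proof}

\begin{proposition}\label{prop:Anec}
Suppose that $R[G]$ is Hermite. Let $\rho_s\colon G\to H_s$ be surjections with distinct kernels, where each $H_s$ is $\bT$ or $\bI$. Then $G'\to\prod_s[H_s,H_s]$ is surjective.
\end{proposition}

\begin{proof}
\emph{Icosahedral quotients.} We claim that the induced maps to $A_5=\bI/\{\pm1\}$ have distinct kernels. Suppose not. Automorphisms of $A_5$ lift to $\bI$, so we may assume that $\rho_1(g)=\pm\rho_2(g)$ for all $g$. Then $R[G]$ maps to the fiber product of two copies of $I$ over $I/2I\simeq\M_2(\F_4)^2$. The image of $\wh I^1$ in this ring is $\SL_2(\F_4)^2$. By Lemma \ref{lem:three}(b), the image of $I^\times$ is a group of pairs of proportional matrices. This contradicts Lemma \ref{lem:down}(c), proving the claim. Since $A_5$ is nonabelian simple, $G'$ maps onto the product of these copies of $A_5$.

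\emph{Tetrahedral quotients.} Let $\rho_1,\dots,\rho_m$ be tetrahedral quotients for which the characters $\eta\rho_s$ have the same kernel. We claim that $G'$ maps onto $(Q_8/\{\pm1\})^m$. Identify
\[
\bT/\{\pm1\}=(\cH/2\cH)^\times=\{(1+b\Pi)a:b\in\F_4,\ a\in\F_4^\times\}.
\]
After composing with automorphisms of $\bT$, we may assume that the $\eta\rho_s$ are equal. After composing with inner automorphisms, we may also assume that the image of $G$ in $(\bT/\{\pm1\})^m$ contains $(\omega,\dots,\omega)$. This image is then $(1+U\Pi)\rtimes\langle\omega\rangle$ for a subgroup $U\le\F_4^m$. Conjugation by $\omega$ multiplies $U$ by $\omega^2$. So $U$ is an $\F_4$-subspace, and $1+U\Pi$ is the image of $G'$.

Put $D=R\otimes\F_4$, embedded diagonally in $D^m$. The image of $R[G]$ in $(O/2O)^m$ lies in the subring $D\oplus(R\otimes U)\Pi$. Let $b\in D^m$. By Lemma \ref{lem:three}(c), the element $1+b\Pi$ lifts to $(O_2^1)^m$. Lemmas \ref{lem:down}(b) and \ref{lem:units} therefore give
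\[
1+b\Pi=(1+b'\Pi)a'\cdot(1+b''\Pi)a'',
\]
with $b'\in1\otimes\F_4^m$, $a'\in(D^\times)^m$, $b''\in R\otimes U$ and $a''\in D^\times$. Here $a'a''=1$, so $a'\in D^\times$, and hence $b\in b'+R\otimes U$. This shows that $R\otimes(\F_4^m/U)=1\otimes(\F_4^m/U)$. Since $R$ has rank $2$, we conclude that $U=\F_4^m$, as claimed.

\emph{Conclusion.} For each tetrahedral quotient, $Q_8/\{\pm1\}$ is a simple $\F_2[G]$-module on which $G$ acts with kernel $\ker\eta\rho_s$. The image of $G'$ in the sum of these modules is a submodule. By the second claim it maps onto each isotypic component, so it is the whole sum. This abelian group has no nontrivial quotient in common with a power of $A_5$. So $G'$ maps onto $\prod_s[H_s,H_s]/\{\pm1\}$.

Finally, for each $s$, choose an element of $G'$ whose $s$th component has order $4$ and whose other components are $\pm1$. Its square has component $-1$ at $s$ and $1$ elsewhere.
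\end{proof}

\subsection*{Quotients of order $8$}

Let $C_2=\langle\sigma\rangle$. For $t=1,2$, the character $\psi_t$ defines a map $Q_8\to C_2$, and hence a ring homomorphism $L_2\to\F_4[C_2]$. Write the image of $u\in L_2^\times$ as $a(1+\beta_t(u)(1+\sigma))$ with $a\in\F_4^\times$. This defines a homomorphism
\[
\beta=(\beta_1,\beta_2)\colon L_2^\times\to\F_4^2,\qquad\beta(W^\times)=0,\qquad\beta(L^\times)=\beta(Q_8)=\F_2^2.
\]
We have $L_2/2L_2=\F_4[C_2\times C_2]$. The radical of $L_2$ is $\Pi O_2$, and its square is $2O_2$. So $\beta$ identifies $(1+\Pi O_2)/(1+2O_2)$ with $\F_4^2$. By Lemma \ref{lem:three}(c),
\begin{equation}\label{eq:beta}
\beta(L_2^1)=\F_4^2\qquad\text{and}\qquad L_2^1\cap\ker\beta\subseteq[L_2^\times,L_2^\times].
\end{equation}
We extend $\beta$ to $\wh L^\times$ through the component at $2$.

\begin{lemma}\label{lem:unique}
If $R[G]$ is Hermite and $H_1\simeq Q_8$, then $r=1$.
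\end{lemma}

\begin{proof}
Suppose that $r\ge2$. By Corollary \ref{cor:reduction}, $H_2$ is $Q_8$, $\bT$ or $\bI$. In the last two cases $H_2$ has no quotient of order $2$, so $G$ maps onto $H_2\times\{\pm1\}$. The two maps $(h,\pm1)\mapsto h$ and $(h,\pm1)\mapsto\pm h$ have different kernels but agree on commutators. This contradicts Proposition \ref{prop:Anec}.

So $H_2\simeq Q_8$. We may arrange that $\psi_1\rho_1=\psi_1\rho_2$, as follows. If $\lambda=\psi_1\rho_2$ factors through $\rho_1$, compose $\rho_1$ with an automorphism of $Q_8$. Otherwise replace $\rho_2$ by $\lambda\rho_1$, which is again surjective and whose kernel differs from $\ker\rho_1$. Now $R[G]$ maps to the fiber product of two copies of $L$ over $\F_4[C_2]$. Lemma \ref{lem:down}(c) gives $\beta_1(L_2^1)\subseteq\F_2$, contrary to \eqref{eq:beta}.
\end{proof}

\begin{proposition}\label{prop:B}
Suppose that $r=1$ and $H_1=Q_8$. If $R[G]$ is Hermite, then $\sgn$ is surjective. If $\sgn$ is surjective, then $R[G]$ has locally free cancellation.
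\end{proposition}

\begin{proof}
Put $\Lambda=R[G]$ and $A=K[G]=A_0\times B$, so that $\Lambda_1=L$. Consider the group
\[
\mathcal E=\{u\in\wh\Lambda^\times:\nrd u\in\nrd(A^\times)\}.
\]

\emph{Step 1: $\nrd(\mathcal E)=\nrd(K_1(\Lambda))$.} An invertible matrix over $\Lambda$ has the reduced norm of a unit of $A$, and also that of a unit of each $\Lambda_p$, since these rings are semilocal. Conversely, let $u\in\mathcal E$, and choose $a\in A^\times$ with $\nrd a=\nrd u$. Strong approximation in $\M_2(A)$ gives $\operatorname{diag}(a^{-1}u,1)=bw$ with $b\in\M_2(A)^1$ and $w\in\M_2(\wh\Lambda)^1$. Then $\operatorname{diag}(a,1)\,b=\operatorname{diag}(u,1)\,w^{-1}$ lies in $\GL_2(\Lambda)$ and has reduced norm $\nrd u$.

\emph{Step 2: $\sgn$ is surjective if and only if $\beta(\mathcal E_1)=\F_4^2$,} where $\mathcal E_1$ is the image of $\mathcal E$ in $\wh L^\times$. Let $u\in\mathcal E$, and put $a_t=\psi_t\rho_1(u)\in R^\times$. For $t=1,2$, the image of $u$ in $W[C_2]$ is $(a_0+a_t)/2+\sigma(a_0-a_t)/2$. So $a_t\equiv a_0\pmod2$, and
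\begin{equation}\label{eq:betat}
\beta_t(u_1)\equiv(1-a_t/a_0)/2\pmod2 .
\end{equation}
The units of $R$ congruent to $1$ modulo $2$ are generated by $-1$ and $\tau^3=1+2\tau$. The homomorphism $v\mapsto(1-v)/2\bmod2$ sends these to $1$ and $\tau$, while their norms are $1$ and $-1$. Hence $\beta_t(u_1)\in\F_2$ if and only if $\Nm(a_t/a_0)=1$. Since $G\subseteq\mathcal E$, we have $\F_2^2\subseteq\beta(\mathcal E_1)$. The claim now follows from Step 1.

\emph{Step 3.} Suppose that $\Lambda$ is Hermite. For $z\in L_2^1$, write $(1,z)=au$ with $a\in A^\times$ and $u\in\wh\Lambda^\times$. Then $u\in\mathcal E$ and $a_1\in L^\times$, so $\beta(z)\in\beta(\mathcal E_1)$. By \eqref{eq:beta}, we get $\beta(\mathcal E_1)=\F_4^2$.

\emph{Step 4.} Suppose that $\beta(\mathcal E_1)=\F_4^2$. By Lemma \ref{lem:up}(b), the group $V$ contains $\wh L^1\cap\ker\beta$: use \eqref{eq:beta} at $2$, and elementary matrices in $L_p\simeq\M_2(R_p)$ at odd $p$.

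We verify \eqref{eq:canc}. Let $x\in\wh A^\times$ and $z\in\wh A^1$. By Lemmas \ref{lem:three}(a) and \ref{lem:up}(b), we may assume that $x_1=1$ and $z_1\in\wh L^1$. Choose $u\in\mathcal E$ with $\beta(u_1)=\beta(z_1)$. The totally positive unit $\nrd u_1$ equals $c^2$ for some $c\in R^\times$. So there is $a\in A^\times$ with $\nrd a=\nrd u$ and $a_1=c$. The idele $z'=azxu^{-1}x^{-1}$ lies in $\wh A^1$, and $z'_1=cz_1u_1^{-1}$ lies in $V$. By Lemma \ref{lem:up}(a), we have $azxu^{-1}=z'x\in A^1x\wh\Lambda^1$. Thus $zx\in A^\times x\wh\Lambda^\times$.
\end{proof}

\subsection*{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \textup{\ref{thm:golden}}]
The implication (i)$\Rightarrow$(ii) is trivial. Propositions \ref{prop:Asuff} and \ref{prop:B} give (iii)$\Rightarrow$(i). Assume (ii). By Corollary \ref{cor:reduction}, each $H_s$ is $Q_8$, $\bT$ or $\bI$. If $Q_8$ does not occur, Proposition \ref{prop:Anec} gives (A). If it occurs, Lemma \ref{lem:unique} and Proposition \ref{prop:B} give (B).
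\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
The implication (iii)$\Rightarrow$(i) is Jacobinski's theorem, and (i)$\Rightarrow$(ii) is trivial. Let $R'\ne\Z$ be an order in a number field. Suppose that $R'[G]$ is Hermite and that the Eichler condition fails, so the field is totally real and $G$ has a binary polyhedral quotient. We must show that $R'=\Z[\tau]$.

By Lemma \ref{lem:down}(a), the group ring over the maximal order is Hermite. So by Corollary \ref{cor:reduction}, we have $R'\subseteq R=\Z[\tau]$, and $G$ maps onto $Q_8$, $\bT$ or $\bI$. Put $N=\cH$ in the first two cases and $N=\cM$ in the third.

Suppose that $R'\subseteq\Z+pR$ for a prime $p$, and put $\bar N=N/pN$. The image of $R'[G]$ in $R\otimes\bar N=\bar N\oplus\tau\bar N$ lies in $\bar N$. By Lemmas \ref{lem:units} and \ref{lem:three}(b), each unit of $R\otimes N$ is a central unit times a unit of $N$. So by Lemma \ref{lem:down}(b), each element of $(R\otimes N)_p^1$ reduces to $(c_0+\tau c_1)w$, with $c_0,c_1$ central in $\bar N$ and $w\in\bar N^\times$. If such an element equals $1+\tau y$ with $y\in\bar N$, then $y=c_1c_0^{-1}$ is central.

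However, $1+\tau y$ lifts to $(R\otimes N)^1_p$ for a noncentral $y$. If $N_p$ is a matrix ring, take $y$ to be an off-diagonal matrix unit. Otherwise $N=\cH$ and $p=2$, and we take $y=\Pi$, using Lemma \ref{lem:three}(c). This contradiction shows that $R'=R$.
\end{proof}

\section{Examples}\label{sec:examples}

We keep $R=\Z[\tau]$.

\begin{example}
The binary polyhedral quotients of $\bT^a\times\bI^b$ are its $a+b$ factors, so (A) holds and $R[\bT^a\times\bI^b]$ has locally free cancellation. In particular, $\Z[\tau]$ must be excluded from Theorem \ref{thm:main}. On the other hand, $\bT\times C_2$ and $\bI\times C_2$ violate (A), although their group rings over $\Z$ are Hermite \cite{BHJ}.
\end{example}

\begin{example}\label{ex:Q8}
We show that $Q_8$ satisfies (B). The element $w=(\tau^2-\tau i)(\tau^2-\tau j)$ of $R[Q_8]$ takes the values $1,\tau^3,\tau^3,\tau^6$ at $\psi_0,\dots,\psi_3$. Its image in $B$ has reduced norm $c^2$, where $c=\tau^4+\tau^2=4\tau^2-1$. Since $c\equiv1\pmod2$, the element
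\[
w\left(\frac{1+\kappa}2+c^{-1}\,\frac{1-\kappa}2\right)
\]
is a unit of $W[Q_8]$. It has the same values at the $\psi_t$, and its image in $B_2$ has reduced norm $1$. For odd $p$, the ring $R_p[Q_8]\simeq R_p^4\times\M_2(R_p)$ also has a unit with these reduced norms.

By Step 1 of Proposition \ref{prop:B}, it follows that $\sgn$ takes the value $(-1,-1)$. Replacing $j$ by $k$ in $w$ gives the value $(1,-1)$. So $R[Q_8]$ has locally free cancellation. By functoriality of $K_1$, the same holds for $R[G]$ whenever $r=1$, $H_1=Q_8$ and the map $G\to Q_8$ splits.
\end{example}

\begin{example}\label{ex:nolift}
Let $G=C_4\rtimes C_4=\langle x,y\mid x^4=y^4=1,\ yxy^{-1}=x^{-1}\rangle$. Its only binary polyhedral quotient is $G/\langle x^2y^2\rangle\simeq Q_8$, with $x\mapsto i$ and $y\mapsto j$. The character $\psi_2$ factors through $G/\langle x\rangle=C_4$, and the map $R[C_4]\to\F_4[C_2]$ factors through $R[i]$. By Lemma \ref{lem:units}, the image of $K_1(R[G])$ in $\F_4[C_2]^\times$ therefore lies in $\F_4^\times C_2$. By \eqref{eq:betat}, the second component of $\sgn$ is trivial.

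So $R[G]$ is not Hermite. Yet its quotient $R[Q_8]$ has locally free cancellation, and the two rings have the same image in their only definite factor. Over $\Z$, cancellation always lifts from such a quotient $Q_8$ \cite[Theorem D]{Nicholson24}.
\end{example}

\end{document}
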